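\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}

\begin{document}

\title[Fixed-point-free actions and the $p$-length]{Noncoprime fixed-point-free actions and the $p$-length, without regular orbits}
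\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20D45; Secondary 20D10, 20C20}
\keywords{Linear group action, regular orbit, fixed-point-free action, $p$-length, Fitting height}

\begin{abstract}
Let a finite $p'$-group $B$ act on a finite $p$-solvable group $G$ and leave a Sylow $p$-subgroup $P$ invariant. The orders of $B$ and $G$ need not be coprime. We show that $B$ is fixed-point-free on at most $\ell(B)$ of the $p$-factors of $G$, where $\ell(B)$ is the length of a longest chain of subgroups of $B$. In particular, the $p$-length of $G$ is at most $\ell(B)$ if $C_P(B)=1$, and this is best possible for every $B$ and $p$. As a consequence, the Fitting height conjecture for fixed-point-free nilpotent operator groups $A$ holds whenever $|GA|$ has two prime divisors, including the primes $2$ and $3$. The proof rests on an orbit theorem for linear groups which remains valid when there are no regular orbits.
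\end{abstract}

\maketitle

\section{Introduction}

One of the main reasons for studying regular orbits of linear groups is their use in bounding the length of a solvable group in terms of a group of operators. All groups in this paper, apart from lattices and vector spaces, are finite. Let $h(G)$ be the Fitting height and $l_p(G)$ the $p$-length of $G$. Let $\ell(A)$ be the length of a longest chain of subgroups of $A$; for solvable $A$ this is the number of prime factors of $|A|$, counted with multiplicity. The \emph{Fitting height conjecture} concerns a group $A$ acting on a solvable group $G$ with $C_G(A)=1$. It asserts that $h(G)\le\ell(A)$ if the action is coprime or $A$ is nilpotent; see \cite{TuS,GE}. Without one of these two hypotheses there is no bound at all \cite{BH}.

In the coprime case, Berger \cite{Be} proved the conjecture for nilpotent $A$ without sections $C_r\wr C_r$, and Turull \cite{Tu86} proved it for groups acting with regular orbits. The work of Keller and Riedl \cite{KR1,KR2} shows how delicate regular orbits are at Fermat and Mersenne primes. For example, if $q$ is a Fermat prime and $k\ge1$, then a Sylow $2$-subgroup of $\GL_{2^k}(q)$ has no regular orbit on its natural module, and it has irreducible subgroups with exactly one. The coprime case of the conjecture has now been settled by Turull and Yang, as reported in \cite{NC}.

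Much less has been published on the noncoprime case. Dade \cite{Da} gave a bound that is exponential in $\ell(A)$. G\"ulo\u{g}lu and Ercan \cite{GE} obtained $h(G)\le2\ell(A)$ when $G$ has a nilpotent Hall subgroup for the primes dividing both $|G|$ and $|A|$. The conjecture is proved in \cite{NC} for cyclic $A$ and $G$ of odd order. Bounds for the $p$-length under coprime action were given in \cite{EGKR}, again under regular orbit or commutativity hypotheses.

Here we solve the corresponding problem for the $p$-length. We assume nothing about the structure of the operator group, about its orbits, or about primes other than $p$. By the \emph{$p$-factors} of a $p$-solvable group $G$ we mean the $l_p(G)$ factors of $p$-power order in its upper $p$-series.

\begin{mainthm}\label{thmA}
Let a $p'$-group $B$ act on a $p$-solvable group $G$, and suppose that $B$ leaves a Sylow $p$-subgroup $P$ of $G$ invariant. Then $B$ is fixed-point-free on at most $\ell(B)$ of the $p$-factors of $G$. In particular,
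\[l_p(G)\le\ell(B)+\ell(C_P(B)).\]
\end{mainthm}

One may take for $B$ any $p'$-subgroup of $N_G(P)$. So the theorem also bounds the $p$-length of an arbitrary $p$-solvable group in terms of its Sylow normaliser. Its main application is the following.

\begin{mainthm}\label{thmB}
Let a nilpotent group $A$ act on a solvable group $G$ with $C_G(A)=1$.
\begin{enumerate}[(a)]
\item For every prime $p$ we have $l_p(G)\le\ell(A_{p'})$, where $A_{p'}$ is the Hall $p'$-subgroup of $A$.
\item If $|GA|$ has at most two prime divisors, then $h(G)\le\ell(A)$.
\end{enumerate}
\end{mainthm}

Part~(b) includes all $\{2,3\}$-groups, where the action can be noncoprime at every layer and both Sylow subgroups of $A$ can lack regular orbits. We do not prove the conjecture for nilpotent $A$ in general; Section~\ref{sec:open} explains what is missing.

Behind these results is an orbit theorem. It concerns every nonzero orbit of a linear group, and it takes over the role that regular orbits play in the classical arguments.

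\begin{mainthm}\label{thmC}
Let $U$ be a finite vector space over $\F_p$ and let $GB\le\GL(U)$ be irreducible. Here $G$ is a normal $p$-solvable subgroup, and $B$ is a $p'$-subgroup normalising a Sylow $p$-subgroup $P$ of $G$. Assume that $C_P(B)=1$ and $C_U(B)=0$. Then every nonzero $GB$-orbit on $U$ contains a vector $v$ for which there is a chain of subgroups of length $l_p(G)+1$ from $C_B(v)$ to $B$.
\end{mainthm}

\begin{mainthm}\label{thmD}
Let $p$ and $q$ be distinct primes.
\begin{enumerate}[(a)]
\item Every $p'$-group $B$ acts on some $\{p,q\}$-group $G$ with $l_p(G)=\ell(B)$ in such a way that $C_P(B)=1$ for a $B$-invariant Sylow $p$-subgroup $P$.
\item Every nilpotent $\{p,q\}$-group $A=A_p\times A_q$ with $|\ell(A_p)-\ell(A_q)|\le1$ acts fixed-point-freely on some $\{p,q\}$-group of Fitting height $\ell(A)$.
\end{enumerate}
\end{mainthm}

\medskip
\noindent\textit{Methods.} We descend a tower in the sense of Dade \cite{Da} and Turull \cite{Tu84}. At each $p$-layer we find, in every orbit, a linear character with small stabiliser in $B$. The $p'$-layers, on which $B$ may act noncoprimely, are never used to move points.

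To pass from one $p$-layer $R$ to the next one, $U$, we construct a linear map on $U$ which we call a \emph{detector}. Any vector outside its kernel has an $R$-conjugate whose stabiliser lies in that of a given linear character of $R$, and the inclusion is strict if $C_U(B)=0$. Since an orbit spans $U$, it contains such a vector. Detectors come from systems of imprimitivity, or from lifting to a lattice over an unramified ring. The second construction replaces the modular calculations of Hall and Higman \cite{HH}. It fails for a few small extraspecial groups with $p\le3$, and these are handled by going back one layer.

The permutation isomorphism behind Lemma~\ref{lem:move} is standard; compare \cite[Theorem~13.24]{Is} and \cite{HT}. We know the work of Turull and Yang only through \cite{NC}, and we claim no priority for the use of chains of stabilisers in coprime actions. The classification of finite simple groups enters only in Lemma~\ref{lem:quasi}, which is not needed if $G$ is solvable.

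\medskip
\noindent\textit{Organisation.} Sections~\ref{sec:prelim} and~\ref{sec:towers} introduce detectors and towers. Detectors are constructed in Sections~\ref{sec:det} and~\ref{sec:const}, and the exceptional configurations are treated in Section~\ref{sec:exc}. Section~\ref{sec:main} proves Theorems~\ref{thmA}, \ref{thmB} and~\ref{thmC}, Section~\ref{sec:examples} proves Theorem~\ref{thmD}, and Section~\ref{sec:open} lists open problems.

\section{Notation and preliminaries}\label{sec:prelim}

Groups act on the right. Until the end of Section~\ref{sec:main}, $p$ is a prime and $B$ is a $p'$-group. For $S\le B$ let $d(S)$ be the length of a longest chain of subgroups from $S$ to $B$. Thus $d(S)\le\ell(B)$, and $d(S')\ge d(S)+1$ whenever $S'<S$.

We use the standard facts on coprime action without comment. In particular, fixed points lift from quotients, $[X,Y,Y]=[X,Y]$ if $Y$ acts coprimely on $X$, and Glauberman's fixed point lemma \cite[Lemma~13.8]{Is} is available. We also use the following observation repeatedly. Suppose that a group permutes the summands of a direct sum of vector spaces and is fixed-point-free on the sum. Then the stabiliser of each summand is fixed-point-free on that summand.

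\begin{lemma}\label{lem:move}
Let $B$ act on a $p$-group $R$, and let $RB$ act on a set containing a point $v$. Let $f\in\Hom(R,\F_p)$ be trivial on the stabiliser $R_v$. Then some $w\in v^R$ satisfies
\[B_w\le C_B(f)\cap\Stab_B(v^R).\]
\end{lemma}

\begin{proof}
Put $B_1=\Stab_B(v^R)$. It contains $B_w$ for every $w\in v^R$. By Glauberman's lemma $B_1$ fixes a point of $v^R$, and as $\ker f$ is normal in $R$, we may assume that this point is $v$. Then $v^R$ maps $B_1$-equivariantly onto $M=R/R_v\Phi(R)$, and $f$ lies in the dual module $M^*$. For every $S\le B_1$ we have $|C_M(S)|=|M:[M,S]|=|C_{M^*}(S)|$. Hence $M$ and $M^*$ are isomorphic as $B_1$-sets, and some $x\in M$ has stabiliser $C_{B_1}(f)$. Any $w\in v^R$ that maps to $x$ is as required.
\end{proof}

\begin{definition}\label{def:det}
Let $B$ act on a $p$-group $R$, let $U$ be a finite $\F_p[RB]$-module, and let $f\in\Hom(R,\F_p)$. A \emph{detector} for $f$ is a nonzero linear map $\tau\colon U\to T$ into a vector space of characteristic $p$ with the following properties.
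\begin{enumerate}[(i)]
\item $\tau$ is constant on $R$-orbits.
\item $\tau(v)=0$ whenever $v$ is fixed by an element of $R\setminus\ker f$.
\item If $C_U(B)=0$, then some subgroup $S\le C_B(f)$ acts fixed-point-freely on $T$, and $\tau$ is $S$-equivariant.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:use}
Let $\tau$ be a detector for $f$, and let $\tau(v)\ne0$. Then some $w\in v^R$ satisfies $C_B(w)\le C_B(f)$, with strict inclusion if $C_U(B)=0$.
\end{lemma}

\begin{proof}
By (ii), Lemma~\ref{lem:move} applies to $v$ and $f$. If $C_U(B)=0$, then the subgroup $S$ in (iii) does not fix $\tau(v)$. By (i), it does not stabilise $v^R$.
\end{proof}

\section{Reduction to a tower}\label{sec:towers}

Let $G$, $B$ and $P$ be as in Theorem~\ref{thmA}, let $m=l_p(G)\ge1$, and write the upper $p$-series as
\[1=L_0\le K_0<L_1<K_1<\dots<L_m\le K_m=G.\]
The $p$-factors are the groups $L_i/K_{i-1}$.

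\begin{definition}
A \emph{tower} is a sequence $T_1,\dots,T_{2m-1}$ of $B$-invariant subgroups of $G$ such that
\begin{enumerate}[(i)]
\item $T_i$ is a $p$-group for odd $i$ and a $p'$-group for even $i$;
\item $T_i$ normalises $T_l$ for $i<l$;
\item $[T_{i+1},T_i]=T_{i+1}$ for all $i<2m-1$, and $T_{2m-1}\ne1$.
\end{enumerate}
We put $C_{2m-1}=1$, $C_i=C_{T_i}(T_{i+1}/C_{i+1})$ and $\bar T_i=T_i/C_i$. We also put $\Gamma_0=B$ and $\Gamma_i=BT_1\cdots T_i\le G\rtimes B$, and we write $R_j=T_{2j-1}$ and $Q_j=T_{2j}$.
\end{definition}

By (iii), every $\bar T_i$ is nontrivial. Let $W_i\le T_i$ with $W_i\not\le C_i$, and define $W_{l+1}=[T_{l+1},W_l]$ for $l\ge i$. Induction on $l$ gives
\begin{equation}\label{eq:prop}
W_l\not\le C_l\quad\text{and}\quad[W_{l+1},W_l]=W_{l+1}\qquad(l\ge i).
\end{equation}

\begin{lemma}\label{lem:tower}
Towers exist. In every tower $R_j\le L_{m+1-j}$, and $\bar R_j$ is $B$-isomorphic to a section of $L_{m+1-j}/K_{m-j}$.
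\end{lemma}

\begin{proof}
We first construct $B$-invariant subgroups $X_1,Y_1,X_2,\dots,Y_{m-1},X_m$, each normalising the earlier ones. Each $X_i$ will be a $p$-group with $X_iK_{i-1}=L_i$, and each $Y_i$ a $p'$-group with $Y_iL_i=K_i$.

Suppose that we have a $B$-invariant subgroup $H$ with $HL_{i-1}=G$ which normalises the groups chosen so far, together with a $B$-invariant Sylow $p$-subgroup $P_0$ of $H$. For $i=1$ we take $H=G$ and $P_0=P$. Put $X_i=P_0\cap L_i$ and $H_1=N_H(X_i)\ge P_0$. By the Frattini argument $H_1L_i=G$. The group $H_1\cap K_i$ has the normal Sylow $p$-subgroup $X_i$, which permutes its complements transitively. So by Glauberman's lemma there is a $B$-invariant complement $Y_i$. Put $H_2=N_{H_1}(Y_i)$. Then $H_1=X_iH_2$ and $P_0=X_iN_{P_0}(Y_i)$. Hence $H_2L_i=G$, and $N_{P_0}(Y_i)$ is a $B$-invariant Sylow $p$-subgroup of $H_2$. We continue with $H_2$ in place of $H$.

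Now put $R_1=X_m$, $Q_j=[Y_{m-j},R_j]$ and $R_{j+1}=[X_{m-j},Q_j]$. For $i\ge1$, each of the factors $L_i/K_{i-1}$ and $K_i/L_i$ with $K_i\ne L_i$ contains its centraliser in the corresponding quotient of $G$ \cite[Lemma~1.2.3]{HH}. It follows inductively that $R_j\not\le K_{m-j}$ and $Q_j\not\le L_{m-j}$. So we have a tower.

Consider any tower. If $R_j\le L_i$ with $i\ge1$, then the $p'$-group $Q_j=[Q_j,R_j]$ lies in $L_i$, hence in $K_{i-1}$. The $p$-group $R_{j+1}=[R_{j+1},Q_j]$ then lies in $K_{i-1}$, hence in $L_{i-1}$. As $R_1\le L_m$, we get $R_j\le L_{m+1-j}$. Apply the same reasoning to the groups $W_l$ obtained from $W_{2j-1}=R_j\cap K_{m-j}\le L_{m-j}$. It gives $W_{2m-1}=1$. By \eqref{eq:prop} we conclude that $R_j\cap K_{m-j}\le C_{2j-1}$, which proves the last assertion.
\end{proof}

From now on we fix a tower for which $\sum_i|T_i|$ is minimal.

\begin{lemma}\label{lem:min}
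The group $\bar R_1$ is elementary abelian and irreducible under $B$. For $i\ge2$, one of the following holds.
\begin{enumerate}[(a)]
\item $\bar T_i$ is an $r$-group for a prime $r$, of exponent $r$ if $r$ is odd. The subgroup $\Phi(\bar T_i)=\bar T_i'$ is elementary abelian and is centralised by $T_i$ and $T_{i-1}$. The quotient $\bar T_i/\Phi(\bar T_i)$ is an irreducible $\Gamma_{i-1}$-module on which $T_{i-1}$ is fixed-point-free.
\item $i$ is even, and $\bar T_i$ is a central product of quasisimple groups.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $W\le T_i$ is $\Gamma_{i-1}$-invariant and that $T_{i-1}$ acts nontrivially on $WC_i/C_i$. Put $W_i=[W,T_{i-1}]$. By \eqref{eq:prop}, the sequence $T_1,\dots,T_{i-1},W_i,W_{i+1},\dots$ is a tower, so $W=T_i$. In the same way, $T_1$ is the only $B$-invariant subgroup of $T_1$ that is not contained in $C_1$. This gives the first assertion.

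Let $i\ge2$ and write $T=\bar T_i$. We have seen that $T_{i-1}$ centralises every proper $\Gamma_{i-1}$-invariant subgroup of $T$. By coprimality it does not centralise the generalised Fitting subgroup of $T$. So $T$ is an $r$-group or (b) holds.

Let $T$ be an $r$-group. As $T=[T,T_{i-1}]$, the group $T_{i-1}$ is fixed-point-free on $T/T'$. Hence every proper invariant subgroup lies in $T'$. Thus $\Phi(T)=T'$, and $T/T'$ is irreducible. The three subgroups lemma shows that $T=[T,T_{i-1}]$ centralises $T'$, and then $[x,y]^r=[x^r,y]=1$. For odd $r$, the map $x\mapsto x^r$ is a $T_{i-1}$-invariant homomorphism $T\to T'$, so it is trivial.
\end{proof}

Put $U_j=\Hom(\bar R_j,\F_p)$. This is an irreducible $\Gamma_{2j-2}$-module, and for $j\ge2$ the group $\bar Q_{j-1}$ acts on it faithfully and fixed-point-freely. Let $n_j$ be the number of indices $i\le j$ with $C_{\bar R_i}(B)=1$. We shall prove the following statement for $1\le j\le m$.
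\begin{equation}\tag{$\ast_j$}
\text{Every nonzero $\Gamma_{2j-2}$-orbit on $U_j$ contains an $f$ with $d(C_B(f))\ge n_j$.}
\end{equation}

\section{Two constructions of detectors}\label{sec:det}

In this section $R$ is a $p$-group on which $B$ acts, $Q$ is a $p'$-group on which $RB$ acts, and $U$ is a finite $\F_p[QRB]$-module. Write $U\otimes\Fb=\bigoplus_\theta U_\theta$, where $\theta$ runs over the irreducible characters of $Q$ that occur and $U_\theta$ is the homogeneous component. The module of $R$-coinvariants $M/[M,R]$ of a nonzero module $M$ in characteristic $p$ is nonzero.

\begin{lemma}\label{lem:moved}
If $f\in\Hom(R,\F_p)$ is trivial on the stabiliser $R_\theta$ of some $\theta$, then $f$ has a detector.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:move} we may replace $\theta$ by an $R$-conjugate and assume that $S=B_\theta\le C_B(f)$. Let $M$ be the sum of the $U_{\theta'}$ with $\theta'\in\theta^R$. Let $\tau$ be the projection onto $M$, followed by the quotient map onto $T=M/[M,R]$. Then $T\cong U_\theta/[U_\theta,R_\theta]$ as $S$-modules. This gives (i) and (iii) of Definition~\ref{def:det}. An element $y\in R\setminus\ker f$ fixes no member of $\theta^R$, so its orbits on $\theta^R$ have lengths divisible by $p$. The components of a $y$-fixed vector along such an orbit have the same image in $T$, and so their sum maps to $0$. This gives (ii).
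\end{proof}

Now suppose that $R$ fixes $\theta$, and put $D=B_\theta$. Let $\cO$ be the ring of Witt vectors of $\Fb$. It is a complete discrete valuation ring with maximal ideal $p\cO$. Let $\zeta$ be a primitive $p$-th root of unity. Then $\cO[\zeta]$ has maximal ideal $(\zeta-1)$, and $(p)=(\zeta-1)^{p-1}$.

Let $\Omega$ be an $\cO Q$-lattice affording $\theta$. The image of $\cO Q$ in $\End_{\cO}(\Omega)$ is the full matrix ring. So every element of $RD$ acts on this image as conjugation by an invertible matrix. As $p\nmid\theta(1)$, this matrix can be chosen of determinant $1$, and it is then unique up to a root of unity of $p'$-order. We obtain a central extension of $RD$ by a $p'$-group. This extension splits uniquely over $R$, which defines the \emph{canonical} action of $R$ on $\Omega$. The preimage $\tilde D$ of $D$ is a $p'$-group normalising this action. An action of $R$ on $\Omega$ is \emph{admissible} if it is the canonical one multiplied by a $D$-invariant homomorphism $R\to\{\pm1\}$.

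Fix an admissible action. We have $U_\theta\cong(\Omega/p\Omega)\otimes\beta$ for an $\Fb[R\tilde D]$-module $\beta$. Lift the $\tilde D$-module $\beta/[\beta,R]$ to an $\cO\tilde D$-lattice $\tilde\beta$ on which $R$ acts trivially, and put $\Lambda=\Omega\otimes\tilde\beta$. Then $\Lambda$ is an $\cO[RD]$-lattice, its restriction to $R$ is a nonzero multiple of $\Omega$, and $\Lambda/p\Lambda$ is a quotient of $U_\theta$.

\begin{lemma}\label{lem:fixed}
Let $R_*$ be a $B$-invariant normal subgroup of $R$, and let $0\ne f\in\Hom(R_*,\F_p)$ be $R$-invariant. Assume that the linear character $\zeta^f$ is a constituent of $\Omega$ restricted to $R_*$. If $p=2$, assume also that each element of $R_*$ permutes some basis of $\Omega$. Let $\Lambda_f$ be the $\zeta^f$-eigenspace of $R_*$ in $\Lambda\otimes\cO[\zeta,1/p]$, and put $S=C_D(f)$. Then there is a nonzero $S$-equivariant linear map $\tau\colon U\to T$ such that
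\begin{enumerate}[(a)]
\item $\tau$ is constant on $R$-orbits;
\item $\tau(v)=0$ whenever $v$ is fixed by an element of $R_*\setminus\ker f$;
\item every subgroup of $S$ that is fixed-point-free on $\Lambda_f$ is fixed-point-free on $T$;
\item if $C_U(B)=0$, then $S$ is fixed-point-free on $\Lambda_f$.
\end{enumerate}
In particular, if $R_*=R$, then $\tau$ is a detector for $f$.
\end{lemma}

\begin{proof}
Let $\Lambda'$ be the image of $\Lambda\otimes\cO[\zeta]$ under the projection onto $\Lambda_f$. It is an $RS$-invariant lattice in $\Lambda_f$. Let $T$ be the module of $R$-coinvariants of $\Lambda'/(\zeta-1)\Lambda'$, and let $\tau$ be induced by the surjections
\[U\otimes\Fb\to U_\theta\to\Lambda/p\Lambda\to\Lambda'/(\zeta-1)\Lambda'\to T.\]
Part (a) is clear, and (c) holds because $S$ is a $p'$-group. If $C_U(B)=0$, then $D$ is fixed-point-free on $U_\theta$ and hence on $\Lambda$. Since $D$ permutes the eigenspaces of $R_*$, we obtain (d).

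For (b), let $y\in R_*\setminus\ker f$ fix $v$. Let $w\in\Lambda$ represent the image of $v$ in $\Lambda/p\Lambda$, and let $w'$ be the projection of $w$ to $\Lambda'$. Then $w(y-1)\in p\Lambda$, so $(\zeta^{f(y)}-1)w'\in p\Lambda'$. If $p$ is odd, this gives $w'\in(\zeta-1)^{p-2}\Lambda'\subseteq(\zeta-1)\Lambda'$. If $p=2$, then $y$ permutes a basis of $\Lambda$, so $w$ can be chosen to be fixed by $y$. Then $w'=0$. In both cases $\tau(v)=0$.
\end{proof}

\section{Linear constituents}\label{sec:const}

In this section and the next we fix $j<m$ and put
\[R=R_j,\qquad Q=\bar Q_j,\qquad U=U_{j+1},\qquad Z=\Phi(\bar R).\]
We assume that $R$ fixes every irreducible constituent $\theta$ of the $Q$-module $U\otimes\Fb$. Each $\theta$ is nontrivial, and $Q=[Q,R]$. So $R$ acts nontrivially on $Q/\ker\theta$, and therefore it does not act on $\Omega$ by scalars. The canonical action of $R$ on $\Omega$ factors through $\bar R$, and we write $\omega$ for its character. Our aim is to find an $f$ to which Lemma~\ref{lem:fixed} applies.

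\subsection{Quasisimple layers}

\begin{lemma}\label{lem:quasi}
If $Q$ is a central product of quasisimple groups, then $p$ is odd and $\omega$ has a nontrivial linear constituent.
\end{lemma}

\begin{proof}
By the odd order theorem $p$ is odd, so $\bar R$ has exponent $p$. Up to a linear character, $\Omega$ is a tensor product of $\bar R$-modules $\Omega_\Delta$, one for each $R$-orbit $\Delta$ of components of $Q$ outside $\ker\theta$. It suffices to show that each $\Omega_\Delta$ has two different linear constituents.

Let $R_\Delta\le\bar R$ be the stabiliser of a component in $\Delta$. Then $\Omega_\Delta$ is tensor induced from an $\cO R_\Delta$-lattice $M$ of rank at least $2$, prime to $p$, on which this component acts irreducibly. A coprime group of automorphisms of a nonabelian simple group is cyclic \cite[Theorem~7.1.2]{GLS}. So $R_\Delta$ acts on the component, and on $M$, through a group $\langle x\rangle$ of order at most $p$. If $|\Delta|=1$, then $x$ does not centralise the component, since $Q=[Q,R]$. In this case we are done.

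Let $n=|\Delta|>1$, so that $p$ divides $n$. After extending scalars, choose a basis of $M$ consisting of eigenvectors of $x$. The group $\bar R$ acts monomially on the tensor products of basis vectors. We select one such tensor.

If some eigenvalue is repeated, we put one of the corresponding basis vectors in the first position and another one in all other positions. Otherwise $M$ has rank less than $p$ and $x\ne1$. As $M$ is defined over $\cO$, every primitive $p$-th root of unity is then an eigenvalue. Moreover $p\ge5$, because the only quasisimple linear group of degree $2$ is $\SL_2(5)$, whose order is divisible by $3$. In this case we put eigenvectors for $\zeta^3$ and $\zeta^{-1}$ in the first two positions, and the eigenvector for $\zeta$ in all others.

In both cases the line spanned by the tensor has a stabiliser $H\le R_\Delta$, which acts on it by a linear character $\lambda$. An element of $H\cap Z$ is central in $\bar R$, so it acts in the same way on all $n$ factors. Its eigenvalue on our tensor is therefore an $n$-th power of a $p$-th root of unity, which is $1$. Thus $\lambda$ is trivial on $H\cap\bar R'$, and it extends to exactly $|\bar R:HZ|>1$ linear characters of $\bar R$. All of them occur in the module induced from $\lambda$, and hence in $\Omega_\Delta$.
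\end{proof}

\subsection{Layers of prime power order}
For the rest of this section $Q$ is a $q$-group. As $R$ fixes $\theta$, it centralises $Z(\theta)/\ker\theta$. Since $R$ is fixed-point-free on $Q/\Phi(Q)$, it follows that $Z(\theta)=\Phi(Q)\ker\theta$. So $Q/\ker\theta$ is extraspecial. Its central quotient $E=Q/Z(\theta)$ is a symplectic $\F_q\bar R$-module with $C_E(R)=0$.

We need three standard properties of $\Omega$; compare \cite{Is73}.
\begin{enumerate}[(W1)]
\item $|\omega(y)|^2=|C_E(y)|$ for $y\in R$. Indeed, $\Omega\otimes\Omega^*$ is the permutation module on $E$.
\item An $R$-invariant orthogonal decomposition of $E$ gives a tensor decomposition of $\Omega$, with the canonical action on each factor.
\item Let $p=2$, and let $y\in R$ leave a maximal isotropic subspace $L$ of $E$ invariant. Then there is a sign $\varepsilon$ such that $\varepsilon y$ permutes a basis of $\Omega$ as $y$ permutes $E/L$.
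\end{enumerate}
To see (W3), note that $\Omega$ is the direct sum of the rank one eigenlattices of the preimage of $L$, and that $E/L$ permutes them regularly. One of them is $y$-invariant, and $y$ acts on it by a $2$-power root of unity in $\cO$, that is, by a sign. The translates of a generator under a $y$-invariant transversal form the required basis.

Suppose that $\bar R$ is nonabelian, so that $j\ge2$, and let $0\ne z\in\Hom(Z,\F_p)$. The group $Q_{j-1}$ centralises $Z$ and is fixed-point-free on $\bar R/Z$. Hence the centre of $\bar R/\ker z$ is the direct product of $Z/\ker z$ and an elementary abelian group $A_z$, and
\[\bar R/\ker z=X_z\times A_z\]
with $X_z$ extraspecial. We may take $X_z$ to be $C_B(z)$-invariant. Let $F_z\le U_j$ consist of the homomorphisms that are trivial on the centre of $\bar R/\ker z$. It is a $Q_{j-1}$-submodule, dual to the central quotient of $X_z$.

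Let $\cZ$ be the set of those $z\ne0$ for which $\ker z$ has nontrivial fixed points on $Q/\Phi(Q)$. As $\Gamma_{2j-1}$ is irreducible on $Q/\Phi(Q)$, the group $Z$ is fixed-point-free on it, and the kernels of the members of $\cZ$ are all conjugate. In particular, the isomorphism type of $X_z$ is the same for all $z\in\cZ$. The module $E$ is the orthogonal sum of the distinct spaces $E_z=C_E(\ker z)$ with $z\in\cZ$. The intersection of the groups $Z(\theta)$ is $\Phi(Q)$, so for every $z\in\cZ$ there is a $\theta$ with $E_z\ne0$.

\begin{definition}
The index $j$ is \emph{exceptional} if $R$ fixes every $\theta$, the group $Q$ is a $q$-group, $\bar R$ is nonabelian, and for $z\in\cZ$ one of the following holds:
\begin{enumerate}[(i)]
\item $p=3$ and $|X_z|=27$;
\item $p=2$, and $X_z$ has order $8$ or is isomorphic to $2^{1+4}_-$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:linear}
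Let $\bar R$ be nonabelian. If $j$ is not exceptional, then $\omega$ has a nontrivial linear constituent. If $p=3$ and $E_z\ne0$, then $\zeta^z$ is a constituent of the restriction of $\omega$ to $Z$.
\end{lemma}

\begin{proof}
We may assume that $p$ is odd or that $j$ is not exceptional. Let $E_z\ne0$, and let $\Omega_z$ be the corresponding tensor factor of $\Omega$, with character $\omega_z$. Put $Y=Z/\ker z$, and choose a noncentral element $y\in X_z$ of order $p$. The elements $yu$ with $u\in Y$ are conjugate in $X_z$, and $E_z$ is the direct sum of their fixed spaces. So $|C_{E_z}(y)|=t^2$ and $|E_z|=t^{2p}$ for an integer $t>1$. Since $Y$ is fixed-point-free on $C_{E_z}(y)$, we have $t\equiv\pm1\pmod p$.

By (W1), $|\omega_z(u)|=1$ for $1\ne u\in Y$. Hence every linear character of $Y$ occurs in $\omega_z$ with multiplicity at least
\[(t^p-p+1)/p>0.\]
Together with (W2), this proves the second assertion.

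The trace of $y$ on the space of $Y$-fixed vectors in $\Omega_z$ is the average of the values $\omega_z(yu)$. It therefore equals $\omega_z(y)$, which has absolute value $t$. Suppose that $j$ is not exceptional. We claim that $(t^p-p+1)/p>t$. For $p\ge5$ this follows from $t\ge p-1$. For $p=3$ it holds unless $t=2$; but then $|E_z|=2^6$, which forces $|X_z|=27$. For $p=2$ we have $\dim E_z\ge8$, as shown in the proof of Lemma~\ref{lem:two}(b) below, and so $t\ge9$.

Thus $\bar R$ acts on the $Z$-fixed vectors of each factor $\Omega_z$ with at least two different linear constituents. The same is then true of $\Omega$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $p=2$.
\begin{enumerate}[(a)]
\item Let $R^\circ$ be $R$ if $\bar R$ is abelian, and the preimage of $Z$ in $R$ otherwise. There is an admissible action of $R^\circ$ on $\Omega$ in which each element permutes a basis, and in which every character of $R^\circ$ that occurs in $E$ also occurs in $\Omega$.
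\item If $\bar R$ is nonabelian and $j$ is not exceptional, then in the canonical action each element of $R$ permutes a basis of $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The space $E$ is the orthogonal sum of the eigenspaces of $R^\circ$, which belong to characters $\mu$ of order $2$. On the tensor factor of $\Omega$ belonging to $\mu$, the elements outside $\ker\mu$ have trace $\pm1$. Multiplying this factor by $\mu$ if necessary, we make the trace $+1$. The resulting action on $\Omega$ is the unique one with positive character values, so it is admissible. Every element of $R^\circ$ leaves a maximal isotropic subspace invariant, and positivity forces $\varepsilon=1$ in (W3). The factor belonging to $\mu$ has rank at least $3$, so it contains both $1$ and $\mu$. Hence $\mu$ occurs in $\Omega$.

(b) Decompose each $E_z$ into the eigenspaces of $A_z$. Each of these is nondegenerate and is a multiple of the faithful irreducible $\F_qX_z$-module, which has dimension $2^n$ if $|X_z|=2^{1+2n}$. If $X_z$ has plus type, then this module is orthogonal, so its multiplicity is even. As $j$ is not exceptional, the dimension of each eigenspace is therefore divisible by $8$.

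An element $y\in R$ acts on such an eigenspace as an element of $X_z$. It is a scalar $\pm1$, an involution of trace $0$, or an element with square $-1$. Hence $E=E^+\perp E^-\perp E^0$, where $y=\pm1$ on $E^\pm$ and $y^2=-1$ on $E^0$. Here $4$ divides $\dim E^\pm$ and $8$ divides $\dim E^0$.

Choose a maximal isotropic subspace in each of $E^+$ and $E^-$. In $E^0$ choose an eigenspace of $y$ if $q\equiv1\pmod4$. If $q\equiv3\pmod4$, then $E^0$ is a hermitian space of even dimension over $\F_q[y]$, and we choose a maximal totally isotropic subspace of it. The sum $L$ of the three subspaces is $y$-invariant and maximal isotropic, and $E/L\cong M\oplus M$ for some $\langle y\rangle$-module $M$. So $y$ induces an even permutation on $E/L$. Since $y$ has determinant $1$ on $\Omega$, and $\Omega$ has odd rank, we get $\varepsilon=1$ in (W3).
\end{proof}

\begin{proposition}\label{prop:nonexc}
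Assume $(\ast_j)$, let $j<m$, and suppose that $j$ is not exceptional. Then there is an $f\in U_j$ with $d(C_B(f))\ge n_j$ that has a detector on $U_{j+1}$.
\end{proposition}

\begin{proof}
Here we do not assume that $R$ fixes every $\theta$. If $R$ moves some $\theta$, choose $0\ne f\in U_j$ trivial on $R_\theta$. This is possible because $R_\theta$ is a proper subgroup containing $C_{2j-1}$. Then the pair $(\theta,f)$ satisfies the hypothesis of Lemma~\ref{lem:moved}.

Otherwise choose any $\theta$. If $p=2$ and $\bar R$ is abelian, use the action of Lemma~\ref{lem:two}(a); in all other cases use the canonical action. There is a constituent $\zeta^f$ of $\Omega$ with $0\ne f\in U_j$. This is clear if $\bar R$ is abelian, and it follows from Lemmas~\ref{lem:quasi} and~\ref{lem:linear} if it is not. By Lemma~\ref{lem:two}, the pair $(\theta,f)$ satisfies the hypotheses of Lemma~\ref{lem:fixed} with $R_*=R$.

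These properties of $(\theta,f)$ are preserved by conjugation in $\Gamma_{2j-2}$. By $(\ast_j)$ we may therefore assume that $d(C_B(f))\ge n_j$, and the relevant lemma provides a detector.
\end{proof}

\section{The exceptional configurations}\label{sec:exc}

Let $j$ be exceptional. Here $\omega$ need not have a nontrivial linear constituent. On the other hand, $F_z$ is so small that $z$ itself retains the information obtained at the previous $p$-layer.

\begin{lemma}\label{lem:centre}
Assume $(\ast_{j-1})$. Then there is a $z\in\cZ$ such that the groups $K=C_B(z)$ and $N=C_K(F_z)$ satisfy the following.
\begin{enumerate}[(a)]
\item If $p=2$, then $d(K)\ge n_j$.
\item If $p=3$, then $d(K)\ge n_{j-1}$ and $d(N)\ge n_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $H=\bar Q_{j-1}$, and for $z\in\cZ$ put $\kappa(z)=C_H(F_z)$. The $p'$-group $H/\kappa(z)$ is fixed-point-free on $F_z$. If $p=3$, it lies in $\SL_2(3)$, so it is $C_2$, $C_4$ or $Q_8$. If $p=2$, it preserves a quadratic form and lies in $O_2^\pm(2)$ or in $O_4^-(2)\cong S_5$. A $3$-cycle in $S_5$ has nonzero fixed vectors on the natural module. So the group is $C_3$ with $\dim F_z=2$, or $C_5$ with $\dim F_z=4$. In all cases every irreducible $H$-submodule of $F_z$ has kernel $\kappa(z)$.

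For a subgroup $\kappa$ that arises in this way, let $U_\kappa$ be the sum of the $F_z$ with $\kappa(z)=\kappa$, and let $Z_\kappa$ be the span of these $z$. The sum of the $U_\kappa$ is direct, by the last observation. Sending $z$ to the form $z([\,\cdot\,,\cdot\,])$ embeds $\Hom(Z,\F_p)$ into $\bigwedge^2U_j$, and it maps $Z_\kappa$ into $\bigwedge^2U_\kappa$. So the sum of the $Z_\kappa$ is direct as well. Consequently,
\begin{equation}\label{eq:blocks}
\text{if $C_{\bar R}(B)=1$, then $N_B(\kappa)$ is fixed-point-free on $U_\kappa$ and on $Z_\kappa$.}
\end{equation}

Next we choose $z$, with $\kappa=\kappa(z)$, and a subgroup $S$ such that
\[K\le S\le N_B(\kappa)\qquad\text{and}\qquad d(S)\ge n_{j-1}.\]
Start with any $z\in\cZ$, and suppose first that $R_{j-1}$ does not normalise $\kappa$. Choose $0\ne f\in U_{j-1}$ trivial on $N_{R_{j-1}}(\kappa)$. By $(\ast_{j-1})$ we may conjugate $(z,f)$ so that $d(C_B(f))\ge n_{j-1}$. By Lemma~\ref{lem:move} we may then replace $z$ by an $R_{j-1}$-conjugate so that $N_B(\kappa)\le C_B(f)$. We take $S=N_B(\kappa)$.

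Now suppose that $R_{j-1}$ normalises $\kappa$. Then $[H/\kappa,R_{j-1}]=H/\kappa$. If $p=2$, then $R_{j-1}$ induces a group of order $2$ on $H/\kappa$, because $\bar R_{j-1}/\bar R_{j-1}'$ is elementary abelian. If $p=3$, then $H/\kappa\cong Q_8$, and $R_{j-1}$ induces a group of order $3$ on the three cyclic subgroups of order $4$. In both cases this action defines some $0\ne f\in U_{j-1}$. We conjugate $(z,f)$ so that $d(C_B(f))\ge n_{j-1}$, and we take $S=N_B(\kappa)\cap C_B(f)$. If $p=2$, then $S=N_B(\kappa)$. If $p=3$, then $S$ consists of the elements of $N_B(\kappa)$ that permute the three cyclic subgroups evenly. It contains $K$, since $K$ acts on $F_z$ through $\SL_2(3)$.

If $n_j=n_{j-1}$, we are done. So let $C_{\bar R}(B)=1$. If $p=2$, then $K<S$ by \eqref{eq:blocks}, which gives (a). If $p=3$, we have to show that $N<S$. Suppose that $N=S$. By \eqref{eq:blocks} we have $S\ne N_B(\kappa)$, so $H/\kappa\cong Q_8$ and $S$ has index $2$ in $N_B(\kappa)$. As $S$ centralises $F_z$, it centralises $H/\kappa$. Hence $C_{U_\kappa}(S)$ is a faithful $H/\kappa$-module. By \eqref{eq:blocks}, an element of $N_B(\kappa)\setminus S$ acts on this module as $-1$, and so it centralises $H/\kappa$. This contradicts the description of $S$.
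\end{proof}

\begin{proposition}\label{prop:exc}
Assume $(\ast_{j-1})$, and let $j<m$ be exceptional. Then there is a nonzero linear map $\tau$ on $U_{j+1}$ such that every $v$ with $\tau(v)\ne0$ has an $R_j$-conjugate $w$ with $d(C_B(w))\ge n_{j+1}$.
\end{proposition}

\begin{proof}
Take $z$, $K$ and $N$ from Lemma~\ref{lem:centre}, and choose $\theta$ with $E_z\ne0$. Let $R^\circ$ be the preimage of $Z$ in $R$. If $p=2$, then by Lemma~\ref{lem:two}(a) we can apply Lemma~\ref{lem:fixed} with $R^\circ$ in the role of both $R$ and $R_*$. It gives a detector for $z$, and Lemma~\ref{lem:use} finishes the proof.

Let $p=3$. By Lemma~\ref{lem:linear} we can apply Lemma~\ref{lem:fixed} to the canonical action of $R$, with $R_*=R^\circ$ and $f=z$. Let $\tau\colon U\to T$ be the resulting map, let $\tau(v)\ne0$, and put $C=C_R(v)$. Then $z$ is trivial on $C\cap R^\circ$, and in particular on $[C,C]$. So the image of $C$ in the symplectic plane dual to $F_z$ is isotropic. Hence some $0\ne y\in F_z$ is trivial on $CR^\circ$.

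Apply Lemma~\ref{lem:move} to $y$ and the action of $R$ on the $R^\circ$-orbits. Then apply it to $z$ and the action of $R^\circ$ on the orbit just obtained. We get $w\in v^R$ with
\[C_B(w)\le K\cap C_B(y)\cap\Stab_B(v^R)=N\cap\Stab_B(v^R).\]
The equality holds because $K/N\le Q_8$ is semiregular on $F_z\setminus\{0\}$.

If $n_{j+1}=n_j$, we are done. If $|K:N|\ge4$, then $d(N)\ge n_{j-1}+2\ge n_{j+1}$, and we are done again. So assume that $C_U(B)=0$ and $|K:N|\le2$. Put $S=K\cap B_\theta$ and $N_0=N\cap B_\theta$. The group $S$ is fixed-point-free on $\Lambda_z$, and we claim that $N_0$ is too.

Otherwise $|S:N_0|=2$. As $N_0$ centralises $X_z$, its fixed space in $\Lambda_z$ is a nonzero $X_z$-module. This module is faithful, since the centre of $X_z$ acts by $\zeta^z$. An element of $S\setminus N_0$ acts on it as $-1$, so this element centralises $X_z$ and lies in $N$. This contradiction proves the claim.

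Thus $N_0$ does not fix $\tau(v)$, and so it does not stabilise $v^R$. Hence $C_B(w)<N$, and $d(C_B(w))\ge n_j+1=n_{j+1}$.
\end{proof}

\section{The induction: proof of Theorems~\ref{thmA}, \ref{thmB} and~\ref{thmC}}\label{sec:main}

\begin{theorem}\label{thm:ind}
Statement $(\ast_j)$ holds for $1\le j\le m$.
\end{theorem}

\begin{proof}
If $C_{\bar R_1}(B)=1$, then $C_B(f)<B$ for all $0\ne f\in U_1$. So $(\ast_1)$ holds. Let $j<m$ and assume $(\ast_1),\dots,(\ast_j)$. There is a nonzero linear map $\tau$ on $U_{j+1}$ such that every $v$ with $\tau(v)\ne0$ has an $R_j$-conjugate $w$ with $d(C_B(w))\ge n_{j+1}$. If $j$ is exceptional, this is Proposition~\ref{prop:exc}. If not, it follows from Proposition~\ref{prop:nonexc} and Lemma~\ref{lem:use}, because $n_{j+1}>n_j$ implies $C_{U_{j+1}}(B)=0$. Since $U_{j+1}$ is irreducible, every nonzero $\Gamma_{2j}$-orbit spans it, and so contains a vector $v$ with $\tau(v)\ne0$. This proves $(\ast_{j+1})$.
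\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
We may assume that $m=l_p(G)\ge1$. By Lemma~\ref{lem:tower}, if $B$ is fixed-point-free on $L_{m+1-j}/K_{m-j}$, then $C_{\bar R_j}(B)=1$. So the number of such $p$-factors is at most $n_m$, and $n_m\le\ell(B)$ by $(\ast_m)$. For each of the remaining $p$-factors $L_i/K_{i-1}$ we have $C_P(B)\cap K_{i-1}<C_P(B)\cap L_i$. There are therefore at most $\ell(C_P(B))$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
(a) A nilpotent group acting fixed-point-freely on a solvable group leaves a Sylow $p$-subgroup $P$ invariant \cite[Lemma~8.1]{Da}. If $C_P(A_{p'})$ were nontrivial, the Sylow $p$-subgroup of $A$ would fix a nontrivial element of it, contrary to $C_G(A)=1$. So Theorem~\ref{thmA} applies with $B=A_{p'}$ and $C_P(B)=1$.

(b) Let $GA$ be a $\{p,q\}$-group. We have $h(G)\le l_p(G)+l_q(G)$. Indeed, $G$ embeds into $G/O_p(G)\times G/O_q(G)$, so by induction we may assume that one of $O_p(G)$ and $O_q(G)$ is trivial. Then the Fitting series, the upper $p$-series and the upper $q$-series of $G$ have the same terms, and the inequality is clear. By (a) it follows that $h(G)\le\ell(A_q)+\ell(A_p)=\ell(A)$.
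\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
As $GB$ is irreducible, $O_p(G)=1$. So the group $\tilde G=U^*\rtimes G$ has $p$-length $m=l_p(G)+1$, with $K_0=1$ and $L_1=U^*$. The group $B$ is fixed-point-free on the Sylow $p$-subgroup $U^*P$. Hence a minimal tower of $\tilde G$ has $n_m=m$, and $R_m\le U^*$. A nonzero orbit spans $U$, so it contains a vector whose restriction to $R_m$ is nonzero. By $(\ast_m)$, the orbit contains a vector $v$ whose restriction $f$ to $R_m$ satisfies $d(C_B(f))\ge m$. Finally, $C_B(v)\le C_B(f)$.
\end{proof}

\section{Examples: proof of Theorem~\ref{thmD}}\label{sec:examples}

The examples are built one layer at a time by induced modules, as is usual for this conjecture; compare \cite{TuS}.

\begin{lemma}\label{lem:step}
Let a group $A$ act on a group $H$, and let $A_1\le A_0\le A$. Suppose that $A_0$ centralises a quotient $\bar H$ of $H$. Let $r$ be a prime, and let $M$ be an $\F_rA_0$-module with $M\ne[M,A_1]$. Then there is an $\F_r[HA]$-module $U$ with the following properties.
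\begin{enumerate}[(a)]
\item If $C_M(A_0)=0$, then $C_U(A)=0$.
\item $U\rtimes H$ has a quotient $W\rtimes\bar H$ that is centralised by $A_1$, where $W$ is a nonzero faithful $\F_r\bar H$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $HA_0$ act on $U_0=\F_r\bar H\otimes M$, with $H$ acting on the first factor and $A_0$ on the second. Let $U$ be the module induced from $U_0$ to $HA$. Then $C_U(A)\cong C_{U_0}(A_0)$, which gives (a). As an $H$-module, $U$ is the direct sum of the $A$-conjugates of $U_0$. So (b) holds with $W=\F_r\bar H\otimes M/[M,A_1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
(a) Let $B=B_0>B_1>\dots>B_n=1$ with $n=\ell(B)$, and put $G_0=1$. Suppose that $G_i$ has been constructed, with a quotient of $p$-length $i$ that is centralised by $B_i$. We apply Lemma~\ref{lem:step} twice.

First take $r=q$, $A_0=A_1=B_i$ and the trivial module $M$. This gives a quotient of $p$-length $i$ without nontrivial normal $p$-subgroups, which is still centralised by $B_i$. Then take $r=p$, $A_0=B_i$ and $A_1=B_{i+1}$, and let $M$ be the augmentation submodule of the permutation module on the cosets of $B_{i+1}$ in $B_i$. The resulting gro Gruppe $G_{i+1}$ has a quotient of $p$-length $i+1$ that is centralised by $B_{i+1}$.

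The product of the $p$-layers of $G_n$ is a $B$-invariant Sylow $p$-subgroup on which $B$ is fixed-point-free. We have $l_p(G_n)\ge n$, and equality holds by Theorem~\ref{thmA}.

(b) Choose a normal series $A=A^{(0)}>\dots>A^{(n)}=1$ whose factors have orders $p$ and $q$ alternately. At step $i$, let $r$ be the prime in $\{p,q\}$ other than $|A^{(i)}:A^{(i+1)}|$. Apply Lemma~\ref{lem:step} to $A^{(i+1)}\le A^{(i)}$ and a nontrivial irreducible module for $A^{(i)}/A^{(i+1)}$ over $\F_r$. The group $A$ is fixed-point-free on each new layer. As the characteristics alternate, the Fitting height of the distinguished quotient increases by $1$ at each step. The final group has $n$ abelian layers, so its Fitting height is $n=\ell(A)$.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{question}
Does Theorem~\ref{thmB}(b) hold without the restriction on the prime divisors of $|GA|$?
\end{question}

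With two primes, the Sylow $q$-subgroup of $A$ accounts for the $p$-layers and the Sylow $p$-subgroup for the $q$-layers, so the two chains of stabilisers can be built separately. With three or more primes, a Sylow subgroup of $A$ may contribute at layers of several characteristics. One would then need a single vector whose stabiliser is small in all Sylow subgroups at once, including one that acts noncoprimely on the layer being used. Lemma~\ref{lem:move} does not provide such a vector. A first case to consider is that of a $\{p,q\}$-group $G$ and an arbitrary nilpotent group $A$, where Theorem~\ref{thmB}(a) gives $h(G)\le\ell(A_{p'})+\ell(A_{q'})$.

\begin{question}
Let $C$ be a Carter subgroup of a solvable group $G$. Is $l_p(G)\le\ell(C)$ for every prime $p$?
\end{question}

\begin{question}
For which groups is the bound in Theorem~\ref{thmC} attained? In particular, what can be said about $(G,B,U)$ if $l_p(G)+1=\ell(B)$ and some $GB$-orbit contains exactly one regular $B$-orbit?
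\end{question}

\begin{thebibliography}{EGKR}

\bibitem[BH]{BH} S.~D. Bell and B. Hartley, \emph{A note on fixed-point-free actions of finite groups}, Quart. J. Math. Oxford Ser. (2) \textbf{41} (1990), 127--130.

\bibitem[Be]{Be} T.~R. Berger, \emph{Nilpotent fixed point free automorphism groups of solvable groups}, Math. Z. \textbf{131} (1973), 305--312.

\bibitem[Da]{Da} E.~C. Dade, \emph{Carter subgroups and Fitting heights of finite solvable groups}, Illinois J. Math. \textbf{13} (1969), 449--514.

\bibitem[EGKR]{EGKR} G. Ercan, \.I.~\c{S}. G\"ulo\u{g}lu, M.~Y. K{\i}zmaz and D.~O. Revin, \emph{Some special coprime actions and their consequence}, arXiv:2105.10807.

\bibitem[GLS]{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., Providence, RI, 1998.

\bibitem[GE]{GE} \.I.~\c{S}. G\"ulo\u{g}lu and G. Ercan, \emph{Fixing size and Fitting height}, arXiv:2606.07242.

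\bibitem[HH]{HH} P. Hall and G. Higman, \emph{On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem}, Proc. London Math. Soc. (3) \textbf{6} (1956), 1--42.

\bibitem[HT]{HT} B. Hartley and A. Turull, \emph{On characters of coprime operator groups and the Glauberman character correspondence}, J. Reine Angew. Math. \textbf{451} (1994), 175--219.

\bibitem[Is1]{Is73} I.~M. Isaacs, \emph{Characters of solvable and symplectic groups}, Amer. J. Math. \textbf{95} (1973), 594--635.

\bibitem[Is2]{Is} I.~M. Isaacs, \emph{Character theory of finite groups}, Academic Press, New York, 1976.

\bibitem[KR1]{KR1} T.~M. Keller and J.~M. Riedl, \emph{Linear group actions with exactly one regular orbit}, arXiv:2610.25737.

\bibitem[KR2]{KR2} T.~M. Keller and J.~M. Riedl, \emph{Linear $2$-group actions with exactly one regular orbit}, arXiv:2610.27536.

\bibitem[NC]{NC} \emph{Noncoprime cyclic actions: A best possible bound}, preprint, arXiv:2612.43996.

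\bibitem[Tu1]{Tu84} A. Turull, \emph{Fitting height of groups and of fixed points}, J. Algebra \textbf{86} (1984), 555--566.

\bibitem[Tu2]{Tu86} A. Turull, \emph{Fixed point free action with regular orbits}, J. Reine Angew. Math. \textbf{371} (1986), 67--91.

\bibitem[Tu3]{TuS} A. Turull, \emph{Character theory and length problems}, in: Finite and locally finite groups (Istanbul, 1994), Kluwer, Dordrecht, 1995, 377--400.

\end{thebibliography}

\end{document}
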